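\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Theorem}{Theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The Hodge conjecture with bounded denominators]{The Hodge conjecture with bounded denominators for self-products of certain K3 surfaces}
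\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using nested fixed loci in varieties of generalized Kummer type, we realize Hodge similitudes between certain K3 surfaces by cycles with integer coefficients. As an application, let $S$ be any K3 surface obtained as a double cover of $\PP^2$ branched along six lines. Then $128$ times every integral Hodge class on $S\times S$ is algebraic. In particular, the Hodge conjecture for $S\times S$ holds with coefficients in $\ZZ[1/2]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex projective K3 surface with transcendental lattice $T(S)\subset H^2(S,\ZZ)$, and put $E_S=\End_{\Hdg}(T(S)_\QQ)$. We study the group
\[
 Z^4(S\times S)=\frac{H^4(S\times S,\ZZ)\cap H^{2,2}(S\times S)}{\text{classes of algebraic cycles with integer coefficients}}.
\]
The Hodge conjecture for $S\times S$ says that this group is finite, and the integral Hodge conjecture says that it vanishes. In the other degrees both conjectures follow from the Lefschetz theorem on $(1,1)$-classes.

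By Zarhin \cite{Z}, the algebra $E_S$ is a totally real field or a CM field. A CM field is spanned by isometries, as Ram\'on-Mar\'i \cite{RM} observed, and these are algebraic over $\QQ$ by work of Mukai \cite{Mu} and Buskin \cite{Bu}. Real multiplication cannot be reached in this way. Schlickewei \cite[Thm.~2]{S} used Kuga--Satake varieties to prove the Hodge conjecture for $S\times S$ whenever $S$ is a double cover of $\PP^2$ branched along six lines, a family which contains surfaces with real multiplication. Varesco \cite{V1} extended this to all powers of $S$ and studied Hodge similitudes \cite{V2}, and Floccari \cite{F} treated countably many families of general Picard number $16$. Recent preprints of OpenAI \cite{O1,O2} announce the algebraicity of the Kuga--Satake correspondence for all K3 surfaces and the Hodge conjecture for all their products. We make no use of these preprints.

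All these statements have rational coefficients. They give no bound on $Z^4(S\times S)$ and do not say which primes can divide its order. This is a separate question even for varieties with torsion-free cohomology, since the integral Hodge conjecture fails for abelian varieties \cite{EGS}. Among the double covers above, the surfaces with $E_S\neq\QQ$ form infinitely many subfamilies, with endomorphism rings of unbounded discriminant. So a uniform bound cannot be obtained by spreading out finitely many cycles on $S\times S$.

\vspace{2ex}
Our first result constructs correspondences without denominators. We write $P(2)$ for the lattice $P$ with its form multiplied by $2$.

\begin{Theorem}\label{ThmSim}
Let $L$ and $L'$ be even unimodular lattices of signature $(4,4)$. Let $S$ and $S'$ be projective K3 surfaces with $T(S)=P(2)$ and $T(S')=P'(2)$ for primitive sublattices $P\subset L$ and $P'\subset L'$. Let $g:L\to L'$ be a homomorphism which multiplies the form by a positive integer and maps $H^{2,0}(S)$ to $H^{2,0}(S')$.

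Then $g:T(S)\to T(S')$ is induced by an algebraic cycle on $S\times S'$ with integer coefficients.
\end{Theorem}

For instance, every real quadratic field occurs as $E_S$ for a one-dimensional family of K3 surfaces such that the integral Hodge conjecture holds for $S\times S$ (Section \ref{SecExample}). Combining Theorem \ref{ThmSim} with a study of the orders in $E_S$, we obtain the following strengthening of Schlickewei's theorem.

\begin{Theorem}\label{ThmMain}
Let $S$ be the minimal resolution of a double cover of $\PP^2$ branched along six lines, no three of which are concurrent. Then
\[
 128\cdot Z^4(S\times S)=0.
\]
In particular, the Hodge conjecture for $S\times S$ holds with coefficients in $\ZZ[1/2]$. One can replace $128$ by $8$ if $E_S$ is totally real, and by $4$ if $E_S$ is imaginary quadratic.
\end{Theorem}

There is no hypothesis on the Picard number, on the field $E_S$, or on the conductor of the order $\End_{\Hdg}(T(S))$. The same method shows that $2^{12}$ kills $Z^4(S\times S)$ for every K3 surface of Picard number at least $17$ (Corollary \ref{Cor17}). We have not been able to decide whether the $2$-group which remains in Theorem \ref{ThmMain} always vanishes. The final remark of the paper explains where the powers of $2$ come from.

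\vspace{2ex}
The proofs do not use Kuga--Satake varieties. An isogeny $A\to A'$ of Abelian surfaces gives two nested fixed loci $W'\subset W$ in a generalized Kummer variety of $A$. They are birational to Hilbert schemes of points on the Kummer surfaces of $A'$ and $A$. The inclusion survives in all deformations of the ambient variety, and in a projective deformation both loci are again birational to Hilbert schemes of K3 surfaces. Restriction from $W$ to $W'$ is the required correspondence.

The deformation invariance of such fixed loci is due to Hassett and Tschinkel \cite{HT}. Their components were studied by Oguiso \cite{Og} and by Kamenova, Mongardi and Oblomkov \cite{KMO1,KMO2}. Floccari \cite{F} and Floccari and Fu \cite{FF} used them to attach K3 surfaces to varieties of generalized Kummer type and to prove cases of the rational Hodge conjecture. A nested pair of our kind, in dimension six and for an isogeny of degree two, is among the companion manifolds of \cite{FF}. We were also guided by the noncommutative Abelian surfaces of Bayer, Perry, Pertusi and Zhao (see \cite{P}). What we add is the use of isogenies of every prime degree to realize all similitudes, with exact control of the lattices.

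\vspace{2ex}
The \emph{plan of the paper} is the following. Section \ref{SecLattices} translates the problem into a question on endomorphisms of lattices. Theorem \ref{ThmSim} is proved in Section \ref{SecKummer}. In Section \ref{SecOrders} we show that the orders which occur are spanned by similitudes, up to a bounded power of $2$. Section \ref{SecDouble} contains the proof of Theorem \ref{ThmMain}.

\section{Hodge lattices and integral correspondences}\label{SecLattices}

\subsection{Hodge lattices and their endomorphisms}\label{SecEnd}
We denote by $U$ the hyperbolic plane. In this paper a \emph{Hodge lattice} is an integral lattice $P$ of signature $(2,k)$ with $k\le4$, together with a line $\CC\sigma\subset P_\CC$ such that $\la\sigma,\sigma\ra=0$ and $\la\sigma,\bar\sigma\ra>0$, and such that no proper rational subspace contains $\sigma$ after complexification. Then $P_\QQ$ is an irreducible Hodge structure of K3 type.

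The adjoint of a linear map $f$ between quadratic spaces is written $f^t$. An isomorphism $f$ of rational quadratic spaces is a \emph{similitude with multiplier $\mu\in\QQ_{>0}$} if $f^tf=\mu$. For a Hodge lattice $P$ put $E=\End_{\Hdg}(P_\QQ)$, write $\bar x=x^t$ for $x\in E$, and define the order
\[
 R=R(P)=\{x\in E\mid xP\subset P,\ \bar xP\subset P\}.
\]
It does not change when the form is rescaled.

By \cite{Z}, either $E$ is totally real and $\bar x=x$, or $E$ is a CM field and $x\mapsto\bar x$ is complex conjugation. In the first case $\dim_EP_\QQ\ge3$ by \cite[Lemma 3.2]{vG}. Hence $E=\QQ$ if the rank of $P$ is $3$ or $5$, and the possibilities with $E\ne\QQ$ are
\begin{itemize}
\item rank $2$: $E$ is imaginary quadratic;
\item rank $4$: $E$ is imaginary quadratic or a quartic CM field;
\item rank $6$: $E$ is real or imaginary quadratic, or a sextic CM field.
\end{itemize}

\subsection{Algebraic morphisms}\label{SecAlg}
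An even Hodge lattice has a primitive embedding into the K3 lattice, unique up to isometry, and the same holds for the Mukai lattice \cite[Thm.~1.14.4]{N}. By the surjectivity of the period map and the Torelli theorem, it is therefore the transcendental lattice of a projective K3 surface. Moreover, every Hodge isometry between two such lattices is induced up to sign by an isomorphism of the surfaces (cf.\ \cite[Cor.~2.10]{Mo}).

We call a morphism $T(S)\to T(S')$ of even Hodge lattices \emph{algebraic} if it is the restriction of the action of a cycle in $\mathrm{CH}^2(S\times S')$. Here and below, cycles have integer coefficients. Hodge isometries are algebraic, so this notion depends only on the Hodge lattices. Sums, compositions and adjoints of algebraic morphisms are algebraic.

\begin{Lemma}\label{LemReduction}
Let $S$ be a K3 surface of Picard number at least $16$. If $Nx$ is algebraic for every $x\in R(T(S))$, then $N\cdot Z^4(S\times S)=0$.
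\end{Lemma}

\begin{proof}
Modulo the classes of $S\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times S$, an integral Hodge class of degree four is a Hodge endomorphism $\alpha$ of the unimodular lattice $H^2(S,\ZZ)$. Both $\alpha$ and $\alpha^t$ preserve $T(S)$, so $\alpha$ restricts to an element of $R(T(S))$. After subtracting an algebraic class, $N\alpha$ vanishes on $T(S)$. It then factors through $H^2(S,\ZZ)/T(S)=\NS(S)^*$ and takes values in $\NS(S)$. Thus it lies in $\NS(S)\otimes\NS(S)$, which is spanned by products of curves.
\end{proof}

\subsection{Sublattices of index two}
The next lemma is a standard consequence of Mukai's theory.

\begin{Lemma}\label{LemIndex}
Let $\iota:T_1\hookrightarrow T$ be an inclusion of even Hodge lattices of index two. Then $2\iota$ is algebraic. Consequently, if a Hodge endomorphism $g$ of $T$ restricts to an algebraic endomorphism of $T_1$, then $4g$ is algebraic on $T$.
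\end{Lemma}

\begin{proof}
Write $T=T(S)$ and $T_1=T(S_1)$. Choose $b\in H^2(S,\ZZ)$ such that $T_1=\{t\in T\mid\la b,t\ra\in2\ZZ\}$. The map $t\mapsto(0,t,\la b,t\ra/2)$ is a primitive embedding of $T_1$ into the Mukai lattice $H^*(S,\ZZ)$. The vectors $v=(0,0,1)$ and $w=(2,b,0)$ are orthogonal to its image, and $\la v,w\ra=-2$. The induced map $T_1\to v^\perp/\ZZ v=H^2(S,\ZZ)$ is $\iota$.

By the uniqueness of primitive embeddings, we may view $v$ and $w$ as algebraic classes in $H^*(S_1,\ZZ)$. Applying isometries which are trivial on $T_1$ and changing signs, we may assume that $v$ has positive rank. For a generic polarization, the moduli space $\mathcal M$ of stable sheaves on $S_1$ with Mukai vector $v$ is a K3 surface with $H^2(\mathcal M,\ZZ)\simeq v^\perp/\ZZ v$, see \cite{Mu}. On $T_1$ this isomorphism is induced, up to sign, by $\ch_2$ of a twisted universal sheaf $\mathcal E$. In particular $T(\mathcal M)=T$.

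Choose a complex $F$ on $S_1$ with Mukai vector $w$. The derived direct image $\mathcal F$ of $\mathcal E\otimes F^\vee$ on $\mathcal M$ has rank $2$ and the same twist as $\mathcal E$. So $\mathcal E\otimes\mathcal F^\vee$ is an untwisted complex on $S_1\times\mathcal M$. Products of divisor classes act trivially on $T_1$. Hence $c_2(\mathcal E\otimes\mathcal F^\vee)$ acts on $T_1$ as $\pm2\iota$. For the last assertion, note that $4g=(2\iota)\circ g|_{T_1}\circ(2\iota)^t$.
\end{proof}

\section{Similitudes and generalized Kummer varieties}\label{SecKummer}

\subsection{Similitudes of unimodular lattices}
By a similitude between lattices we mean one that maps the first lattice into the second. If the source is unimodular, the adjoint is again a similitude between the lattices.

\begin{Lemma}\label{LemFactor}
A similitude $g:L\to L'$ between lattices isometric to $U^4$ is a composition of an isometry and of similitudes with prime multiplier between lattices isometric to $U^4$.
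\end{Lemma}

\begin{proof}
Let $\ell$ be a prime dividing the multiplier $\mu$. Equip $L/\ell L$ with the split quadratic form $\la x,x\ra/2$. The image of $g^t$ in $L/\ell L$ is totally isotropic, and its orthogonal complement is the kernel of $g$ modulo $\ell$. Choose a maximal totally isotropic subspace containing this image. It has dimension four and lies in the kernel. Let $L_0\subset L$ be its preimage, and let $L_1=\ell^{-1}L_0$ with the form $\ell\la\ ,\ \ra$. Then $L_1$ is even and unimodular, the inclusion $L\subset L_1$ has multiplier $\ell$, and $g$ extends to a similitude $L_1\to L'$ with multiplier $\mu/\ell$. We conclude by induction.
\end{proof}

\begin{Lemma}\label{LemNormal}
Let $g:L\to L'$ be a similitude with prime multiplier $\ell$ between lattices isometric to $U^m$. There are hyperbolic bases $(e_i,f_i)$ of $L$ and $(e_i',f_i')$ of $L'$ such that
\[
 g(e_i)=e_i',\qquad g(f_i)=\ell f_i'.
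\]
Suppose that $m\ge2$ and that $v'\in L'$ is primitive of square $2k$ with $g^tv'\notin\ell L$. Then we can arrange that $v'=f_m'+ke_m'$ and $g^tv'=f_m+k\ell e_m$.
\end{Lemma}

\begin{proof}
For $m=1$, use that $g$ maps the two isotropic lines of $L$ to those of $L'$. Let $m\ge2$. A vector $v'$ as in the statement exists, because $\ell^2$ does not divide the multiplier. The vector $v=g^tv'$ is primitive, since $g^t$ is bijective modulo every prime other than $\ell$. The group $\mathrm O(U^m)$ is transitive on primitive vectors of a given square, so there is an isotropic $e_m$ with $\la e_m,v\ra=1$. Then $e_m'=g(e_m)$ is isotropic and $\la e_m',v'\ra=1$. Put $f_m=v-k\ell e_m$ and $f_m'=v'-ke_m'$. These vectors are isotropic, and $g(v)=\ell v'$ gives $g(f_m)=\ell f_m'$. Now apply induction to the orthogonal complements of the two hyperbolic planes.
\end{proof}

\subsection{A fixed component of the involution}\label{SecFixed}
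Let $A$ be an Abelian surface, let $J\subset A[2]$ be a subset with at most two elements, and let $n=2r+|J|$ with $r\ge2$. Let $X$ be the fibre of the sum map $A^{[n]}\to A$ over $\sum_{j\in J}j$. It is a translate of the generalized Kummer variety of dimension $2n-2$. With the Beauville--Bogomolov form, there is an orthogonal decomposition
\[
 H^2(X,\ZZ)=H^2(A,\ZZ)\oplus\ZZ\delta,\qquad\la\delta,\delta\ra=-2n
\]
(see \cite{Be,Y}). Here $a\in H^2(A,\ZZ)$ stands for the pull-back of its symmetrization on $\mathrm{Sym}^nA$, and $\delta=-c_1(\OO_A^{[n]})$ is half the exceptional divisor. The involution $-1$ and the translations by points of $A[n]$ act on $X$, and they act trivially on $H^2(X,\ZZ)$.

Automorphisms acting trivially on $H^2$ form a local system in any family of irreducible symplectic manifolds \cite[Thm.~2.1]{HT}. So a finite group $G$ of such automorphisms extends along every path in the moduli space of marked deformations of $X$. The connected components of $X^G$, which are smooth and symplectic, deform along with it.

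Let $W\subset X$ be the closure of the set of reduced subschemes
\[
 J\cup\{\pm a_1,\dots,\pm a_r\}.
\]
This set is irreducible and open in the fixed locus of $-1$ on $A^{[n]}$. Hence $W$ is a connected component of that fixed locus. Let $K$ be the Kummer surface of $A$. Its points parametrize symmetric subschemes of length two, and taking unions defines a birational map $K^{[r]}\dashrightarrow W$. Both varieties have trivial canonical bundle, so this map is an isomorphism in codimension one. Thus $W$ is irreducible symplectic, it is deformation equivalent to $K^{[r]}$, and the map induces an isometry on $H^2$ \cite{H}. We use it to identify
\[
 H^2(W,\ZZ)=v_K^\perp\subset H^*(K,\ZZ),\qquad v_K=(1,0,1-r).
\]

\begin{Lemma}\label{LemRes}
\emph{(i)} Restriction is a primitive isometric embedding
\[
 \res:H^2(X,\ZZ)(2)\hookrightarrow H^2(W,\ZZ).
\]

\emph{(ii)} There is a class $w\in H^*(K,\ZZ)$ which is orthogonal to the image of $\res$ and satisfies $\la v_K,w\ra=-1$.
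\end{Lemma}

\begin{proof}
The birational map commutes with the natural morphisms to $\mathrm{Sym}^nA$. It follows that $\res(a)=\pi_*a\in H^2(K,\ZZ)$ for $a\in H^2(A,\ZZ)$, where $\pi:A\dashrightarrow K$ is the quotient map. It is classical that $\pi_*$ is a primitive embedding of $H^2(A,\ZZ)(2)$, with image orthogonal to the sixteen exceptional curves \cite[VIII.5]{BHPV}.

On a small deformation of $X$, the symplectic form restricts to the symplectic form of the deformation of $W$. So $\res$ maps an open subset of the quadric of isotropic vectors to isotropic vectors. It therefore multiplies the form by a constant, which is $2$ by the previous paragraph.

Choose $p\in A[2]\setminus J$, and let $e\in H^2(K,\ZZ)$ be the class of the exceptional curve over $p$. Let $C\subset K^{[r]}$ be the curve on which one point moves along this exceptional curve while the other $r-1$ points are fixed and general. The degree of a class $x\in H^2(K^{[r]},\ZZ)$ on $C$ is $\la e,x\ra$. Near $C$ the map to $W$ is given by disjoint unions. It is an injective morphism there, hence an open embedding. It identifies $C$ with a fibre $\PP(T_pA)$ of the Hilbert--Chow morphism, on which $\delta$ has degree $-1$. Hence
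\begin{equation}\label{EqE}
 \la e,\res(\delta)\ra=-1,\qquad\la e,\res(a)\ra=0.
\end{equation}
If $\res(a+c\delta)$ is divisible by a prime, then so is $c$ by \eqref{EqE}, and then so are $\pi_*a$ and $a$. This proves (i). For (ii), let $w_0=(0,0,1)$ and take $w=w_0+\la w_0,\res(\delta)\ra e$.
\end{proof}

\begin{Lemma}\label{LemHilb}
Let $W_t$ be a projective irreducible symplectic deformation of $W$ whose period, after parallel transport, lies in $\res(H^2(X,\CC))$. Then $W_t$ is birational to $S^{[r]}$ for a projective K3 surface $S$.
\end{Lemma}

\begin{proof}
Markman \cite[\S9]{Ma} associates with a manifold of $\mathrm{K3}^{[r]}$-type an embedding of $H^2$ into the Mukai lattice. Up to isometry, it is invariant under parallel transport and under birational maps. For $W_t$ it is therefore $v_K^\perp\subset H^*(K,\ZZ)$. Let $N\subset H^*(K,\ZZ)$ be the orthogonal complement of the transcendental lattice of $W_t$. By \cite[Prop.~5]{A}, it suffices to find an isotropic vector in $N$ whose product with $v_K$ is $-1$.

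The transcendental lattice has rank at most $6$. So $N$ has two positive directions and rank at least $18$, and its discriminant group has at most $6$ generators. Two applications of \cite[Cor.~1.13.5]{N} show that $N$ contains $U^2$. The class $w$ of Lemma \ref{LemRes} belongs to $N$, so $\la v_K,N\ra=\ZZ$. By Eichler's criterion \cite[Prop.~3.3]{GHS}, the vectors of $N$ with this property and with a given square form a single orbit under $\mathrm O(N)$. Thus $v_K=f+(r-1)e$ for a hyperbolic pair $e,f\in N$, and $-e$ is the required vector.
\end{proof}

\subsection{Isogenies and nested fixed loci}\label{SecNested}
Let $\varphi:A\to A'$ be an isogeny of Abelian surfaces whose kernel $H$ has prime order $\ell$, and let $k\ge4$. Put $J'=\emptyset$ if $k$ is even and $J'=\{0\}$ if $k$ is odd. Put $J=\varphi^{-1}(J')\cap A[2]$, a set with at most two elements. Section \ref{SecFixed} gives varieties
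\[
 W'\subset X'\subset A'^{[k]},\qquad W\subset X\subset A^{[k\ell]}.
\]
We write $\delta'$ and $\res'$ for the class and the restriction map attached to the first triple.

Since $H$ acts freely on $A$, the map $\xi\mapsto\varphi^{-1}(\xi)$ identifies $A'^{[k]}$ with the fixed locus of $H$ in $A^{[k\ell]}$. It maps $W'$ into $W$ by the choice of $J$. It maps $X'$ into $X$, because $X'$ is simply connected and so the sum map of $A^{[k\ell]}$ is constant on it. Thus $W'\subset W$ is a connected component of $X^G$, where $G$ is generated by $H$ and $-1$.

\begin{Lemma}\label{LemRho}
The restriction $H^2(X,\ZZ)\to H^2(W',\ZZ)$ equals $\res'\circ\rho$, where
\[
 \rho:H^2(A,\ZZ)\oplus\ZZ\delta\to H^2(A',\ZZ)\oplus\ZZ\delta',\qquad a+c\delta\mapsto\varphi_*a+c\ell\delta'.
\]
\end{Lemma}

\begin{proof}
We check that $\rho$ is the restriction from $X$ to $X'$. The map $A'\to\mathrm{Sym}^\ell A$ given by the fibres of $\varphi$ pulls the symmetrization of $a$ back to $\varphi_*a$. The tautological bundle $\OO_A^{[k\ell]}$ restricts to $(\varphi_*\OO_A)^{[k]}$, and $\varphi_*\OO_A$ is a sum of $\ell$ line bundles in $\mathrm{Pic}^0(A')$. So $\delta$ restricts to $\ell\delta'$.
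\end{proof}

\subsection{Proof of Theorem \ref{ThmSim}}
Factor $g$ as in Lemma \ref{LemFactor}. Each intermediate lattice contains a primitive Hodge lattice, namely the saturation of the image of $P$. Since Hodge isometries are algebraic, we may assume that the multiplier of $g$ is a prime $\ell$.

Let $N=P^\perp\subset L$ and $N'=P'^\perp\subset L'$. Both lattices have two positive directions, and $g(N)\subset N'$ and $g^t(N')\subset N$. Since $g^tg=\ell$, we cannot have both $g(N)\subset\ell N'$ and $g^t(N')\subset\ell N$. Adjoints of algebraic morphisms are algebraic, so after exchanging $g$ and $g^t$ we may assume that $g^t(N')\not\subset\ell N$.

Choose $v_1\in N'$ with $g^tv_1\notin\ell N$. By adding a large multiple of a positive vector of $\ell N'$ and then dividing by an integer, we can make $v_1$ primitive of positive square. Complete it to a basis $v_1,v_2$ of a primitive positive definite sublattice of $N'$. For large $j$, the vector $v'=v_1+j\ell v_2$ is primitive of square $2k$ with $k\ge4$, and $v=g^tv'\notin\ell L$. Note that $P\subset v^\perp$ and $P'\subset v'^\perp$.

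In the bases of Lemma \ref{LemNormal} we have
\[
 v^\perp=U^3\oplus\ZZ(f_4-k\ell e_4),\qquad v'^\perp=U^3\oplus\ZZ(f_4'-ke_4'),
\]
and $g(f_4-k\ell e_4)=\ell(f_4'-ke_4')$. Take the varieties of Section \ref{SecNested} for these values of $k$ and $\ell$. The map $\varphi_*:H^2(A,\ZZ)\to H^2(A',\ZZ)$ is a similitude with multiplier $\ell$, so it has the same normal form as the restriction of $g$ to $U^3$. Hence there are isometries
\[
 v^\perp\simeq H^2(X,\ZZ),\qquad v'^\perp\simeq H^2(X',\ZZ)
\]
which transform $g$ into $\rho$.

The period map is surjective on each component of the moduli space of marked manifolds \cite[Thm.~8.1]{H}. So we can deform $X$ to a manifold $X_t$ whose period is that of $P$. The orthogonal complement of $P$ in $H^2(X,\ZZ)$ contains a positive class, so $X_t$ is projective \cite[Thm.~3.11]{H}. The fixed loci deform to projective manifolds $W_t'\subset W_t\subset X_t$, whose symplectic forms are obtained by restriction. By Lemmas \ref{LemRes}(i) and \ref{LemRho}, their transcendental lattices are
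\[
 T(W_t)=\res(P)\simeq P(2),\qquad T(W_t')=\res'(P')\simeq P'(2),
\]
and the restriction map $T(W_t)\to T(W_t')$ is $g|_P$.

By Lemma \ref{LemHilb} and Section \ref{SecAlg}, the manifolds $W_t$ and $W_t'$ are birational to Hilbert schemes $S^{[r]}$ and $S'^{[r']}$. Consider the composition
\[
 T(S)\xrightarrow{\sim}T(S^{[r]})\xrightarrow{\sim}T(W_t)\longrightarrow T(W_t')\xrightarrow{\sim}T(S'^{[r']})\xrightarrow{\sim}T(S').
\]
The first map is induced by the universal subscheme, the second and fourth by the graphs of the birational maps, and the third by the inclusion. The last one is pull-back by the graph of the rational map $S'\dashrightarrow S'^{[r']}$ which adds $r'-1$ fixed points. All five are integral correspondences between smooth projective varieties. Their composition is $g|_P$ up to Hodge isometries of $T(S)$ and $T(S')$, which are algebraic. This proves the theorem. \qed

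\subsection{Small rank and an example}\label{SecExample}
In rank at most four, the ambient lattices of Theorem \ref{ThmSim} always exist.

\begin{Lemma}\label{LemDouble}
Let $g:P\to P'$ be a similitude between even non-degenerate lattices of rank $m$, with $g^t(P')\subset P$. There are primitive embeddings of $P$ and $P'$ into $U^m$ such that $g$ extends to a similitude $U^m\to U^m$.
\end{Lemma}

\begin{proof}
Identify $U^m$ with $P\oplus\Hom(P,\ZZ)$, where $(t,\xi)$ has square $2\xi(t)$. Since $P$ is even, there is a homomorphism $\beta:P\to\Hom(P,\ZZ)$ with $2\beta(t)(t)=\la t,t\ra$. Embed $P$ by $t\mapsto(t,\beta(t))$, and do the same for $P'$. Define
\[
 \tilde g(t,\xi)=\big(gt,\ \beta'(gt)+(\xi-\beta(t))\circ g^t\big).
\]
This map extends $g$. If $\mu$ is the multiplier, then $\tilde g(t,\xi)$ has square $\mu\la t,t\ra+2\mu(\xi-\beta(t))(t)=2\mu\xi(t)$.
\end{proof}

The lattice $U$ has similitudes with every positive integer multiplier. Adding copies of $U$ and applying Theorem \ref{ThmSim}, we get the following.

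\begin{Cor}\label{CorRank4}
Let $g:P\to P'$ be a Hodge similitude between even Hodge lattices of rank at most four, with $g^t(P')\subset P$. Then $g:P(2)\to P'(2)$ is algebraic.
\end{Cor}

\noindent\emph{Example.} Let $d>1$ be square-free, let $P_0=\la-2\ra\oplus\la-2d\ra$ and let $P=U\oplus U\oplus P_0$. On each of the three summands, with standard basis $a,b$, put $\theta(a)=b$ and $\theta(b)=da$. Then $\theta$ is self-adjoint, $\theta^2=d$, and the eigenspace for $\sqrt d$ has signature $(2,1)$. The periods in this eigenspace form a one-dimensional family. Outside a countable set they make $P$ a Hodge lattice, and then $E=\QQ(\theta)$ by the list in Section \ref{SecEnd}. Looking at one summand, we see that $R=\ZZ[\theta]$. By Lemma \ref{LemDouble} applied to $P_0$, the similitude $\theta$ extends to $U^4$. So it is algebraic on $P(2)$. By Lemma \ref{LemReduction}, the K3 surface $S$ with $T(S)=P(2)$ satisfies $E_S=\QQ(\sqrt d)$ and $Z^4(S\times S)=0$.

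\section{Orders spanned by similitudes}\label{SecOrders}

\subsection{The statement}
Let $P$ be a Hodge lattice, with $E$ and $R$ as in Section \ref{SecEnd}. Let $\Sigma\subset R$ be the subgroup generated by the similitudes contained in $R$. It is a subring.

\begin{Prop}\label{PropSpan}
\emph{(i)} If $E$ is $\QQ$ or imaginary quadratic, then $\Sigma=R$.

\emph{(ii)} If $E$ is real quadratic, then $2R\subset\Sigma$.

\emph{(iii)} If $E$ is a quartic CM field, then $16R\subset\Sigma$.

\emph{(iv)} If $E$ is a sextic CM field and $P$ is unimodular, then $32R\subset\Sigma$.
\end{Prop}

In case (i) every non-zero element is a similitude. In case (ii) the element $2x-\Tr(x)$ has rational square, so it is zero or a similitude. The other two cases are proved in Section \ref{SecProofSpan}.

Until then $E$ is a CM field. We write $E=E_+\oplus E_-$ for the eigenspace decomposition of complex conjugation, so that $E_-=E_+\sqrt\eta$ with $\eta\in E_+$ totally negative. We put $R_\pm=R\cap E_\pm$. A subscript $\ell$ denotes the tensor product with $\ZZ_\ell$, and $\Nm$ and $\Tr$ are the norm and the trace of $E_+/\QQ$.

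In case (iv), the quadratic space $P_\QQ$ is isometric to $E$ with the form $\Tr(az\bar z)$ for some $a\in E_+^*$. The determinant of this form is $-\Nm(\eta)$ modulo squares. Since $\det P=1$, we have
\begin{equation}\label{EqNorm}
 \Nm(\eta)\in-\QQ^{*2}.
\end{equation}

\subsection{Approximation}

\begin{Lemma}\label{LemApprox}
Let $g\in R_\ell$ with $g\bar g=\mu\in\QQ_\ell^*$. Suppose that $\mu$ is a square in $\QQ_\ell$, or that we are in case \emph{(iv)}. Then $g\in\Sigma_\ell$.
\end{Lemma}

\begin{proof}
It is enough to find $h\in E$ such that $h\bar h$ is rational and lies in $\mu\QQ_\ell^{*2}$. Indeed, Hilbert's Theorem 90 then gives $g=chz/\bar z$ with $c\in\QQ_\ell^*$ and $z\in E_\ell^*$. Approximating $c$ and $z$ by elements of $\QQ^*$ and $E^*$, we write $g$ as a limit of similitudes in $E\cap R_\ell$. Each of these has a multiple prime to $\ell$ in $R$, so it lies in the closed submodule $\Sigma_\ell$.

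If $\mu$ is a square, take $h=1$. Now assume that we are in case (iv). Let $\Pi$ be a finite set of primes containing $2$, $\ell$ and the primes which ramify in $E$. Let $\Omega=\QQ(i,\sqrt q:q\in\Pi)$, and let $a$ be the valuation of $\mu$. For a prime $p\notin\Pi$ consider the conditions
\begin{equation}\label{EqCond}
 \ell^ap\in\mu\QQ_\ell^{*2},\qquad\ell^ap\in\QQ_q^{*2}\ \text{ for }q\in\Pi\setminus\{\ell\}.
\end{equation}
They prescribe the class of $p$ in $\ZZ_q^*/\ZZ_q^{*2}$ for each $q\in\Pi$. So they say that the Frobenius of $p$ is a certain element $\tau\in\Gal(\Omega/\QQ)$.

Since $\mu$ is a norm from $E_\ell$ to $E_{+,\ell}$, formula \eqref{EqNorm} gives the equality of Hilbert symbols
\[
 (\mu,-1)_\ell=\prod_{\mathfrak l\mid\ell}(\mu,\eta)_{\mathfrak l}=1.
\]
The product formula for $(\ell^ap,-1)$ then shows that \eqref{EqCond} forces $p\equiv1\pmod4$. In other words, $\tau(i)=i$.

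We claim that $p$ can be chosen so that all primes of $E_+$ above $p$ split in $E$. Let $\eta_1,\eta_2,\eta_3$ be the images of $\eta$ under the three embeddings of $E_+$. By Chebotarev's theorem, it suffices to extend $\tau$ to $\tilde\tau\in\Gal(\overline\QQ/\QQ)$ such that, for each cycle $c$ of $\tilde\tau$ on the three embeddings, $\tilde\tau$ fixes $\prod_{j\in c}\sqrt{\eta_j}$. Every extension fixes the product of all three square roots, since this lies in $\QQ i$. The field $\Omega$ contains the square root of the discriminant of $E_+$, and there are two cases.

If $\tau$ fixes this square root, we can choose $\tilde\tau$ to be a $3$-cycle, since $\Omega E_+/\Omega$ is cyclic of degree three. This choice has the required property.

Otherwise every extension is a transposition. If $E$ contains a quadratic field $\QQ(\sqrt m)$, then $\eta\in mE_+^{*2}$, and \eqref{EqNorm} shows that this field is $\QQ(i)$. Hence $\Omega\cap E\subset\QQ(i)$, and we can choose $\tilde\tau$ trivial on $E$, embedded above the first embedding of $E_+$. Then $\tilde\tau$ fixes $\sqrt{\eta_1}$, and therefore also $\sqrt{\eta_2}\sqrt{\eta_3}$. This proves the claim.

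For such a prime $p$, the positive number $\ell^ap$ is a local norm from $E$ at every place of $E_+$. By Hasse's norm theorem it equals $h\bar h$ for some $h\in E$.
\end{proof}

\subsection{Skew-adjoint elements}

\begin{Lemma}\label{LemSkew}
We have $8R_-\subset\Sigma$.
\end{Lemma}

\begin{proof}
We argue at each prime $\ell$, using Lemma \ref{LemApprox} for square multipliers.

Let $\ell=2$ and $y\in R_-$. Then $u=(1+2y)/(1-2y)$ lies in $R_2$ and $u\bar u=1$. So $\Sigma_2$ contains $u-\bar u=8y/(1-4y^2)$. The element $y/(1-4y^2)$ is congruent to $y$ modulo $4R_{-,2}$. By Nakayama's lemma, these elements span $R_{-,2}$.

Let $\ell$ be odd and $y\in R_-$. The ring $R_\ell$ is a product of local rings $eR_\ell$, where $e$ runs over its primitive idempotents. We show that $ey\in\Sigma_\ell$ for each $e$.

Suppose that $\bar e=e$, and put $z=ey$. The elements $e+z$ and $e-z$ of $eR_\ell$ are conjugate and their sum is a unit, so both are units. Hence $u=(1+z)/(1-z)$ lies in $R_\ell$, and $u\in\Sigma_\ell$ because $u\bar u=1$. The element $u+1=2/(1-z)$ is a unit of $R_\ell$, and so of the subring $\ZZ_\ell[u]$. Thus $z=(u-1)/(u+1)\in\Sigma_\ell$.

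Suppose that $\bar e\ne e$, and put $f=1-e-\bar e$. The element $e+\ell^2\bar e+\ell f$ has multiplier $\ell^2$ and its powers converge to $e$, so $e\in\Sigma_\ell$. For a unit $a$ of $eR_\ell$, the element $u=a+\bar a^{-1}+f$ satisfies $u\bar u=1$, the inverse being taken in $\bar eR_\ell$. So $a=eu\in\Sigma_\ell$. A local ring is additively generated by its units, whence $eR_\ell\subset\Sigma_\ell$.
\end{proof}

\subsection{Self-adjoint elements in the sextic case}
In this subsection we are in case (iv). As $P$ is unimodular, $R$ consists of all $z\in E$ with $zP\subset P$.

Let $x\in R_+\setminus\ZZ$. It generates the cubic field $E_+$. Let $F$ be its minimal polynomial, and let $\varepsilon:E_+\to\QQ$ be the coefficient of $x^2$ in the basis $1,x,x^2$. By Euler's formula $\varepsilon(z)=\Tr(z/F'(x))$, and the pairing $\varepsilon(zz')$ is perfect on $\ZZ[x]$. Define a ternary quadratic form on $E_-$ by
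\[
 Q_x(y)=\varepsilon(y^2).
\]
Since $\Nm(F'(x))=-\mathrm{disc}(F)$, the determinant of $Q_x$ is $-\Nm(\eta)$ modulo squares. By \eqref{EqNorm},
\begin{equation}\label{EqDet}
 \det Q_x\in\QQ^{*2}.
\end{equation}

We now produce elements of $R_-$. There is a unique symmetric $\ZZ[x]$-bilinear form $b:P\times P\to\ZZ[x]$ such that $\varepsilon(a\,b(t,u))=\la at,u\ra$ for all $a\in\ZZ[x]$. The space $P_\QQ$ has dimension two over $E_+$. So its $E_+$-linear endomorphisms which are skew for $b$ form a line over $E_+$, and this line is $E_-$. Hence, for $t,u\in P$, the endomorphism
\[
 y_{t,u}:s\mapsto b(s,t)u-b(s,u)t
\]
belongs to $R_-$. For $z\in E_-$ the product $zy_{t,u}$ is a scalar in $E_+$. Taking traces over $E_+$ shows that this scalar is $-b(zt,u)$. Therefore
\begin{equation}\label{EqY}
 \varepsilon(zy_{t,u})=-\la zt,u\ra,\qquad Q_x(y_{t,u})=\varepsilon\big(b(t,u)^2-b(t,t)b(u,u)\big).
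\end{equation}

\begin{Lemma}\label{LemComplete}
Let $x\in R_+$ with $x\notin\ZZ+\ell R_+$. If $Q_x$ represents $1$ over $\QQ_\ell$, then $16x\in\Sigma_\ell$.
\end{Lemma}

\begin{proof}
Let $Y\subset R_{-,\ell}$ be the $\ZZ_\ell$-span of the $y_{t,u}$. By \eqref{EqY} and the unimodularity of $P$, an element $z\in E_{-,\ell}$ lies in $R_\ell$ if and only if $\varepsilon(zY)\subset\ZZ_\ell$. In particular, $Y$ has rank three and $Q_x(Y)\subset\ZZ_\ell$. Let $\Lambda\supset Y$ be maximal among the lattices on which $Q_x$ takes values in $\ZZ_\ell$. Then $2\varepsilon(\Lambda Y)\subset\ZZ_\ell$, so $2\Lambda\subset R_\ell$.

A vector on which $Q_x$ takes the value $1$ lies in some maximal lattice, and all maximal lattices are isometric \cite[91:2]{OM}. Hence there is $y\in\Lambda$ with $Q_x(y)=1$. Write
\[
 y^2=x^2+ax+c\qquad(a,c\in\QQ_\ell).
\]
We have $4ax+4c\in R_{+,\ell}$, and $1,x$ are part of a basis of $R_{+,\ell}$. So $4a\in\ZZ_\ell$. The element $g=x+a/2+y$ therefore satisfies
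\[
 8g\in R_\ell,\qquad g\bar g=(x+a/2)^2-y^2=a^2/4-c\in\QQ_\ell.
\]
The possible $y$ form an $\ell$-adic manifold of dimension two. Those with $g\bar g=0$ lie on an algebraic curve, because for each $a$ the equation $y^2=(x+a/2)^2$ has finitely many solutions. So we may assume that $g\bar g\ne0$. By Lemma \ref{LemApprox}, $\Sigma_\ell$ contains $8g+8\bar g=16x+8a$.
\end{proof}

\begin{Lemma}\label{LemSelf}
We have $16R_+\subset\Sigma$.
\end{Lemma}

\begin{proof}
Suppose first that $\ell=2$ or $\ell\equiv3\pmod4$. By \eqref{EqDet}, the quaternary form $Q_x\oplus\la-1\ra$ has determinant $-1$, which is not a square in $\QQ_\ell$. Such a form is isotropic, so $Q_x$ represents $1$ for every $x$. We conclude by applying Lemma \ref{LemComplete} to $x_1$ and $x_2$, where $1,x_1,x_2$ is a basis of $R_+$.

Now let $\ell\equiv1\pmod4$. The algebra $B=R_+/\ell R_+$ acts faithfully on $P/\ell P$. It is commutative of dimension three over $\FF_\ell$. So either it is generated by one element, or $B=\FF_\ell\oplus\mathfrak n$ with $\mathfrak n^2=0$.

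\vspace{1ex}
\noindent\emph{First case: $R_{+,\ell}=\ZZ_\ell[x]$ for some $x\in R_+$.} Let $\mathfrak m$ be a maximal ideal of $\ZZ_\ell[x]$. If $b$ took all its values in $\mathfrak m$, then a non-zero element of $B$ annihilated by $\mathfrak m$ would act as zero on $P/\ell P$, which is impossible. As $\ell$ is odd, there is a vector $t$ with $b(t,t)\notin\mathfrak m$. By the Chinese remainder theorem we find $t\in P_\ell$ such that $b(t,t)$ is a unit.

Then $P_\ell=\ZZ_\ell[x]t\oplus P_1$, where $P_1$ is the orthogonal complement of $t$ for $b$. The lattice $P_1$ is unimodular of rank three. By \eqref{EqY} we have $Q_x(y_{t,u})=-\la b(t,t)u,u\ra$ for $u\in P_1$. This is a unimodular ternary form in $u$, so it represents $1$. Lemma \ref{LemComplete} gives $x\in\Sigma_\ell$, and hence $R_{+,\ell}\subset\Sigma_\ell$.

\vspace{1ex}
\noindent\emph{Second case: $B=\FF_\ell\oplus\mathfrak n$.} Let $x\in R_+$ lift a non-zero element of $\mathfrak n$. Then $F\equiv X^3$ modulo $\ell$, and $x^2$ kills $P/\ell P$. The definition of $b$ gives
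\[
 b(t,u)\equiv\la t,u\ra x^2+\la xt,u\ra x\pmod{\ell\ZZ[x]}.
\]
By \eqref{EqY} it follows that
\begin{equation}\label{EqMod}
 Q_x(y_{t,u})\equiv\la xt,u\ra^2-\la xt,t\ra\la xu,u\ra\pmod\ell.
\end{equation}
By faithfulness, the linear forms $x\mapsto\la xt,t\ra$ span the dual of $\mathfrak n$. Choose $t,u\in P$ such that $\alpha=\la xt,t\ra$ and $\gamma=\la xu,u\ra$ are coordinates on $\mathfrak n$. The right-hand side of \eqref{EqMod} is then $(c\alpha+c'\gamma)^2-\alpha\gamma$ for some constants $c,c'\in\FF_\ell$.

This binary form is a non-zero square on two independent vectors. If $cc'\ne0$, take $(\alpha,\gamma)=(1,0)$ and $(0,1)$. If $cc'=0$, the form is a product of two independent linear forms. We take the vectors on which these have the values $(1,1)$ and $(2,1/2)$, which are independent because $\ell\ge5$. Let $x_1,x_2\in R_+$ lift the two vectors. By Hensel's lemma, $Q_{x_1}$ and $Q_{x_2}$ represent $1$ over $\QQ_\ell$. So $\Sigma_\ell$ contains the basis $1,x_1,x_2$ of $R_{+,\ell}$, by Lemma \ref{LemComplete}.
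\end{proof}

\subsection{Proof of Proposition \ref{PropSpan}}\label{SecProofSpan}
We have $2R\subset R_++R_-$, and $8R_-\subset\Sigma$ by Lemma \ref{LemSkew}. In case (iii) the field $E_+$ is quadratic, so $2R_+\subset\Sigma$ by the argument used for (ii). This gives $16R\subset\Sigma$. In case (iv), Lemma \ref{LemSelf} gives $32R\subset\Sigma$. \qed

\section{Double covers of \texorpdfstring{$\PP^2$}{P2} branched along six lines}\label{SecDouble}

\subsection{The transcendental lattice}
Let $S$ be as in Theorem \ref{ThmMain}. By \cite{MSY}, the orthogonal complement in $H^2(S,\ZZ)$ of the fifteen exceptional curves and the pull-back of a line is isometric to $M(2)$, where
\[
 M=U\oplus U\oplus\la-1\ra\oplus\la-1\ra.
\]
Hence $T(S)=P(2)$ for a Hodge lattice $P$ which is primitive in $M$. The lattice $M$ is unimodular but odd, so Theorem \ref{ThmSim} does not apply directly. We denote by $P_\ev\subset P$ the sublattice of vectors of even square. It has index at most two, and it is preserved by every similitude in $R(P)$.

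\begin{Lemma}\label{LemExtend}
Let $g:M\to M$ be a similitude. There are primitive embeddings of $M_\ev$ into even unimodular lattices $L$ and $L'$ of signature $(4,4)$ such that $g|_{M_\ev}$ extends to a similitude $L\to L'$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the multiplier. By Witt cancellation, the forms $\la\mu\ra\oplus\la\mu\ra$ and $\la1\ra\oplus\la1\ra$ are isometric over $\QQ$. So $\mu$ is a sum of two rational squares, and hence $\mu=a^2+b^2$ with $a,b\in\ZZ$. Let
\[
 I=M\oplus\ZZ[i]=U^2\oplus\la-1\ra^2\oplus\la1\ra^2,
\]
and extend $g$ to a similitude $\tilde g$ of $I$ by multiplication by $a+bi$ on $\ZZ[i]$.

Let $h\in I_\QQ$ have component zero in $U^2$ and last four coordinates $1/2$. Then $h$ is isotropic, $I_\ev^*=I\cup(I+h)$, and all vectors of $I+h$ have even square. The group $I_\ev^*/I_\ev$ is $(\ZZ/2\ZZ)^2$. Its three subgroups of order two correspond to $I$ and to two even unimodular lattices $L_1=I_\ev+\ZZ h$ and $L_2$. Vectors of $I+h$ do not lie in $M_\QQ$, so $L_j\cap M_\QQ=M_\ev$ for $j=1,2$.

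Both $\tilde g$ and its adjoint preserve $I_\ev$, so $\tilde g$ preserves $I_\ev^*$. The vector $\tilde g(h)$ is isotropic, so it does not lie in $I\setminus I_\ev$. Hence $\tilde g$ maps $L_1$ into $L_1$ or into $L_2$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
Let $R=R(P)=R(T(S))$. If $E_S=\QQ$, then $R=\ZZ$ is generated by the diagonal and $Z^4(S\times S)=0$. Otherwise, by Section \ref{SecEnd}, either $P$ has rank at most four or $P=M$.

Let $g\in R$ be a similitude. Both $g$ and $\bar g$ preserve $P_\ev$. The restriction of $g$ to $P_\ev(2)$ is algebraic. This follows from Corollary \ref{CorRank4} if the rank is at most four, and from Lemma \ref{LemExtend} and Theorem \ref{ThmSim} if $P=M$. By Lemma \ref{LemIndex}, the endomorphism $4g$ of $T(S)=P(2)$ is algebraic. So all elements of $4\Sigma$ are algebraic.

If $E_S$ is sextic, then $P=M$ is unimodular. Hence Proposition \ref{PropSpan} applies in all cases. Together with Lemma \ref{LemReduction}, it shows that $Z^4(S\times S)$ is killed by
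\[
 4,\qquad8,\qquad64,\qquad128
\]
when $E_S$ is imaginary quadratic, real quadratic, quartic or sextic, respectively. This proves the theorem. \qed

\begin{Cor}\label{Cor17}
For every K3 surface $S$ of Picard number at least $17$ which is projective, we have $2^{12}\cdot Z^4(S\times S)=0$.
\end{Cor}

\begin{proof}
We may assume that $E_S\ne\QQ$, so that $T=T(S)$ has rank at most four. The sublattice $2T$ is isometric to $P(2)$, where $P=T(2)$ is even. By Corollary \ref{CorRank4}, every similitude $g\in R(T)$ is algebraic on $2T$. The inclusion $\iota:2T\hookrightarrow T$ is a composition of at most four inclusions of index two, so $16\iota$ is algebraic by Lemma \ref{LemIndex}. Hence $2^8g=(16\iota)\circ g|_{2T}\circ(16\iota)^t$ is algebraic on $T$. Finally, $16R(T)\subset\Sigma$ by Proposition \ref{PropSpan}, and we apply Lemma \ref{LemReduction}.
\end{proof}

\noindent\emph{Remark.} We do not claim that these constants are optimal. Two things separate Theorem \ref{ThmMain} from the integral Hodge conjecture. The first is that $M$ is odd, which costs the factor $4$ of Lemma \ref{LemIndex}. The second is that $R$ need not be spanned by similitudes at the prime $2$. For example, if $R=\ZZ[(1+\sqrt d)/2]$ with $d>1$, then $\Sigma=\ZZ[\sqrt d]$. In that case a cycle inducing $(1+\sqrt d)/2$ cannot be an integral combination of correspondences which act as similitudes, so a different construction would be needed.

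\end{document}
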